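# Sharp decay law for the delocalized fraction of the one-dimensional Lévy quasicrystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lévy quasicrystal is a discretized space-fractional Schrödinger equation with Lévy index $\alpha$, in a quasiperiodic potential of strength $\Delta$ and frequency $\beta$. Numerical work found a ladder of mobility-edge phases $p_s$, in which a fraction $\beta^s$ of the states is delocalized. We treat the infinite chain for $0<\alpha<1$ and prove that the delocalized fraction equals $\Delta^{-1/(1-\alpha)+o(1)}$ as $\Delta\to\infty$. The fraction of states between the band edge and the first mobility edge obeys the same law. The thresholds of the ladder therefore satisfy $\Delta_s^{1/s}\to\beta^{-(1-\alpha)}$. We also prove that all states are delocalized at small $\Delta$, and that a delocalized band survives at every $\Delta$. The results extend to the Aubry–André model with hopping $|n|^{-a}$, $1<a<2$.

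## I. Introduction

Space-fractional quantum mechanics replaces the kinetic energy $P^2$ by $|P|^\alpha$ [1]. On a lattice this gives hopping amplitudes that decay like $|n|^{-1-\alpha}$ [2]. Chatterjee and Modak [3] added a cosine potential with the inverse golden mean as its frequency, and called the result the Lévy quasicrystal. On short chains they found a delocalized phase, a localized phase, and intermediate phases $p_s$ with delocalized fraction $\beta^s$. They approximated the mobility edge by a straight line taken from a self-dual model [4].

With nearest-neighbor hopping, this potential localizes all states at once [5]. For hopping $|n|^{-a}$, first-order perturbation theory suggests localization when $a>1$ [6], and Gopalakrishnan argued that band-edge states are unusually robust when $a<2$ [7]. The closest earlier work is that of Deng et al. [8], who discovered the $p_s$ ladder numerically (see also Ref. [9]). They remarked that for $a<2$ some extended states persisted at every $\Delta$ they tried. The localization theorems of Shi and Wen [10] and of Cai, Lv, Shan and Wang [11] require a large decay exponent and do not reach this range.

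In this work we determine how fast the ladder descends, with matching upper and lower exponents. To our knowledge this law is new. The proof uses Aubry duality, which turns the hopping into a potential with a cusp.

- For delocalization we use Delyon's argument [12], and adapt the multiscale method of Goldstein and Schlag [13] and of Bourgain, Goldstein and Schlag [14] to the cusp.
- For localization we use Eliasson's KAM scheme [15] with Moser's analytic smoothing, as in Ref. [16]. We pass to eigenvectors as in Refs. [17,18].

The sharp exponent comes from two further ingredients. One is a variational estimate at the band edge. The other is an $L^1$ version of the KAM scheme in which the size of the conjugacies is averaged over the rotation number.

Section II defines the model and Sec. III states the results. Sections IV and V treat the delocalized and the localized states. Section VI covers power-law hopping, and Sec. VII concludes. The two inductions are carried out in the appendices.

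## II. Model

Fix $0<\alpha<1$. The hopping amplitudes of Ref. [3] are $t(n)=\frac12\big|\binom{\alpha}{|n|}\big|$ for $n\ne0$. The kinetic energy in momentum space is

$$T(\theta)=1-\sum_{n\ne0}t(n)e^{2\pi in\theta}=(2\sin\pi\theta)^\alpha\cos\pi\alpha(\theta-\tfrac12),\qquad 0\le\theta\le1. \tag{1}$$

With $\epsilon=2/\Delta$, we study on $\ell^2(\mathbb Z)$

$$(H_\phi\psi)_j=\epsilon\Big(\psi_j-\sum_{n\ne0}t(n)\psi_{j+n}\Big)-2\cos2\pi(\phi+j\beta)\,\psi_j . \tag{2}$$

This equals $\epsilon(1-H)$, where $H$ is the Hamiltonian of Ref. [3]. The lower band edge here is thus the upper one there. The spectrum lies in $[-2,2+2\epsilon]$.

For real $x$, let $\|x\|$ be the distance to $\mathbb Z$. We allow any $\beta\in(0,1)$ of bounded type,

$$\|k\beta\|\ge b/|k|\qquad(k\neq0), \tag{3}$$

which includes $\beta=(\sqrt5-1)/2$. Any $n$ consecutive points $\theta+j\beta$ are then $b/n$-separated and $C/n$-dense in the circle. The letters $c,C$ denote positive constants.

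We use only two properties of the hopping.

- **(T1)** $c|n|^{-1-\alpha}\le t(n)=t(-n)\le C|n|^{-1-\alpha}$ and $\sum t(n)=1$.
- **(T2)** $T$ continues to a bounded holomorphic function on $0<\operatorname{Re}\theta<1$, $|\operatorname{Im}\theta|<1$. For small $x>0$, $T(x)=x^\alpha h_1(x)+h_2(x)$, with $h_1,h_2$ analytic at $0$ and $h_1(0)>0$.

Near the cusp, $T''(z)\sim-cz^{\alpha-2}$. Since $2\arctan\frac12<\pi/2$, it follows that

$$\operatorname{Re}T''(\xi+iy)\le C\qquad\text{for }0<\xi<1,\ |y|\le\|\xi\|/2. \tag{4}$$

The Aubry dual of (2), and its transfer matrix, are

$$(\hat H_\theta u)_j=-u_{j+1}-u_{j-1}+\epsilon T(\theta+j\beta)u_j,\qquad S(\theta)=\begin{pmatrix}\epsilon T(\theta)-E&-1\\1&0\end{pmatrix}. \tag{5}$$

Put $S_n(\theta)=S(\theta+(n-1)\beta)\cdots S(\theta)$, $g_n=\ln\|S_n\|$ and $L_n=\frac1n\int g_n$. The Lyapunov exponent is $L(E)=\lim L_n$.

The following standard facts hold for any continuous even symbol [19,20].

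- $H_\phi$ and $\hat H_\theta$ have the same spectrum and the same integrated density of states $\mathcal N$.
- $\mathcal N$ is continuous and equals $2\rho(E)$, where $\rho\in[0,\frac12]$ is the rotation number of $S$.
- $E$ is in the spectrum exactly when $S$ is not uniformly hyperbolic.

Let $\hat\psi(\theta)=\sum\psi_je^{2\pi ij\theta}$ and $W(\theta)=(\hat\psi(\theta),e^{-2\pi i\phi}\hat\psi(\theta-\beta))^{\mathsf T}$. This substitution shows that $E$ is an eigenvalue of $H_\phi$ if and only if

$$S(\theta)W(\theta)=e^{2\pi i\phi}W(\theta+\beta) \tag{6}$$

has a nonzero solution in $L^2$. For such a solution, $\|S_n(\theta)W(\theta)\|=\|W(\theta+n\beta)\|$. By recurrence, this neither grows nor decays exponentially. Oseledets' theorem then shows that **if $L(E)>0$, then $E$ is not an eigenvalue of any $H_\phi$** [12].

## III. Analytical results

We call a state localized if it belongs to the point spectrum, and delocalized if it belongs to the continuous spectrum. Let $P_c(\phi)$ project on the continuous subspace of $H_\phi$. The delocalized fraction is

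$$f(\Delta)=\int_0^1\langle\delta_0,P_c(\phi)\delta_0\rangle\,d\phi . \tag{7}$$

By the ergodic theorem, this is the number of delocalized states per site for almost every $\phi$.

The first mobility edge is
$$E_c=\sup\{E:\text{no }H_\phi\text{ has an eigenvalue}\le E\}.$$
Write $f_e(\Delta)=\mathcal N(E_c)$ for the fraction of states below it. Clearly $f_e\le f$.

**Theorem.** *Let $0<\alpha<1$, and let $\beta$ satisfy (3).*

*(i) For small $\Delta$, no $H_\phi$ has an eigenvalue, so $f_e=f=1$.*

*(ii) On every bounded set of $\Delta>0$, $f_e$ is bounded below by a positive constant.*

*(iii) For every $\delta>0$ and all sufficiently large $\Delta$,*

$$\Delta^{-\frac1{1-\alpha}-\delta}\le f_e(\Delta)\le f(\Delta)\le\Delta^{-\frac1{1-\alpha}+\delta}. \tag{8}$$

At every large $\Delta$, a purely continuous band therefore coexists with a point spectrum that carries almost all the states. The straight mobility edge used in Ref. [3] leaves the spectrum at a finite $\Delta$, so it cannot remain valid at strong potential.

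Let $\Delta_s=\inf\{\Delta:f_e(\Delta)<\beta^s\}$. In the picture of Refs. [3,8], this is where the phase $p_s$ ends. Part (ii) gives $\Delta_s\to\infty$, and then (8) gives

$$\lim_{s\to\infty}\Delta_s^{1/s}=\beta^{-(1-\alpha)}. \tag{9}$$

For $\alpha=\frac12$, for example, the exponent in (8) is $2$ and the limit in (9) is $\beta^{-1/2}$.

The exponent has a simple heuristic explanation. The deepest fraction $1/\ell$ of the sites lie about $\ell$ apart, and their energies differ by about $\Delta\ell^{-2}$. The hopping between them is $\ell^{-1-\alpha}$, which dominates when $\ell>\Delta^{1/(1-\alpha)}$. The proof follows.

## IV. Delocalized states

We use the following finite-size criterion, proved in Appendix B. Put $\Gamma=\ln(10+\epsilon+|E|)$.

**Proposition 1.** *There is an $n_0$, depending only on $T$ and $\beta$, with the following property. Let $n\ge\max(n_0,\Gamma^2)$ and $\gamma\ge(\ln n)^2/n$. Suppose that, outside a set of $\theta$ of measure at most $n^{-60}$,*

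$$g_n(\theta)\ge\gamma n,\qquad g_n(\theta)+g_n(\theta+n\beta)-g_{2n}(\theta)\le\gamma n/\ln n. \tag{10}$$

*Then $L(E)>0$.*

### A. Weak potential

Let $\epsilon$ be large, let $E$ be in the spectrum, and take $n=\lceil\Gamma^2\rceil$. The function $T$ is analytic and nonconstant on $(0,1)$, and $|T'|\to\infty$ at the endpoints. Hence the set where $|\epsilon T-E|<\sqrt\epsilon$ has measure at most $C\epsilon^{-c}$, uniformly in $E$.

Outside a set of measure $2nC\epsilon^{-c}\le n^{-60}$, all the numbers $d_j=|\epsilon T(\theta+j\beta)-E|$ with $0\le j<2n$ are at least $\sqrt\epsilon$. The logarithm of the norm of any product of consecutive factors is then $\sum\ln d_j+O(1)$. So (10) holds with $\gamma=1$, which proves (i).

### B. The band edge

Fix $0<\eta<(1-\alpha)/7$ and $\epsilon_1>0$. Constants in this section may depend on both. Let $\ell$ be a large integer with

$$\ell^{\alpha-1+7\eta}\le\epsilon\le\epsilon_1 . \tag{11}$$

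We will find $E_*$ such that $\mathcal N(E_*)\ge c/\ell$ and $L>0$ on $[-2,E_*]$. Together with (i), this proves (ii). Taking $\ell=\lceil\epsilon^{-1/(1-\alpha-7\eta)}\rceil$ with $\eta$ small proves the lower bound in (8).

Let $e_\ell$ be the lowest eigenvalue of $H_\phi$ restricted to $[1,\ell]$, minimized over $\phi$. Suppose it is attained at $\phi_0$ by a unit vector $\psi$. The off-diagonal entries of $H_\phi$ are negative, so we may take $\psi\ge0$. Put $m=\sum\psi_j\ge1$.

*Many states lie below $e_\ell$.* Fix $\phi$. The function $\phi'\mapsto\langle\psi,H_{\phi'}\psi\rangle$ has its minimum at $\phi_0$, and its second derivative is at most $8\pi^2$. So if $\|\phi+a\beta-\phi_0\|\le1/\ell$, the translate of $\psi$ by $a$ has energy at most $e_\ell+4\pi^2\ell^{-2}$.

Every window of length $C\ell$ contains two such translates with disjoint supports. By (T1), their normalized sum $\Psi$ satisfies

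$$\langle\Psi,H_\phi\Psi\rangle\le e_\ell+4\pi^2\ell^{-2}-4c_1\epsilon m^2\ell^{-1-\alpha} \tag{12}$$

for some $c_1>0$.

Place one such window every $D\ell$ sites. The total coupling of one $\Psi$ to all the others is at most $C\epsilon m^2(D\ell)^{-1-\alpha}$. For a large constant $D$, this is below $c_1\epsilon m^2\ell^{-1-\alpha}$. By (11), so is $4\pi^2\ell^{-2}$. On the span of these states, therefore,

$$H_\phi\le E_*:=e_\ell-2c_1\epsilon\ell^{-1-\alpha}.$$

The min–max principle gives $\mathcal N(E_*)\ge1/(D\ell)$.

*Away from the cusp, the dual operator lies above $E_*$.* Take a smooth $\chi\ge0$ supported in $(0,1)$, and let $\chi_j\propto\chi(j/\ell)$ with $\sum\chi_j^2=1$. Multiplying $t(n)$ by $\sum_j\chi_j\chi_{j+n}$ defines an operator $H'_\phi$ with

$$\langle v,H'_\phi v\rangle=\sum_a\langle\chi_{\cdot-a}v,\,H_\phi\,\chi_{\cdot-a}v\rangle\ge e_\ell\|v\|^2 .$$

The dual of $H'_\phi$ is therefore also at least $e_\ell$. Its potential is $\epsilon T*\mathcal K$, where $\mathcal K(x)=|\sum\chi_je^{2\pi ijx}|^2$. This is an even probability density, and $\mathcal K(x)\le C_p\ell(1+\ell\|x\|)^{-p}$ for every $p$.

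Put $r=\ell^{-1+\eta}$ and $\mu=\ell^{-1+3\eta}$. Call the site $j$ a *well* if $\|\theta+j\beta\|<r$. When $\|\theta\|\ge r$ and $|x|<r$, Eq. (4) gives $T(\theta+x)+T(\theta-x)-2T(\theta)\le Cx^2$. The mass of $\mathcal K$ on $\|x\|\ge r$ is at most $\ell^{-2}$. Hence $T*\mathcal K\le T+C\ell^{-2}$ away from the wells.

For $E\le E_*$ and any finite set $I$ without wells, the restriction $\hat H_I$ thus satisfies

$$\hat H_I-E\ge2c_1\epsilon\ell^{-1-\alpha}-C\epsilon\ell^{-2}\ge\mu^2 . \tag{13}$$

Write $G_I=(\hat H_I-E)^{-1}$. Conjugation by $e^{\pm\mu j/2}$ lowers the Hermitian part of $\hat H_I$ by at most $\mu^2/2$. This gives the Combes–Thomas bound
$$|G_I(i,i')|\le2\mu^{-2}e^{-\mu|i-i'|/2}.$$

*Wells are rarely resonant.* Let $n=\lfloor b/(20r)\rfloor$. By (3), $\|k\beta\|\ge10r$ for $0<|k|\le2n$. So an interval $I\subset[0,2n)$ contains at most one well $j$.

Write $x=\theta+j\beta$, and let $e$ be the indicator vector of the neighbors of $j$ in $I$. The Schur complement at $j$ is

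$$\Phi(x)=\epsilon T(x)-E-\langle e,G_{I\setminus\{j\}}e\rangle .$$

For complex $|x|<3r$, the other sites stay at least $7r$ from the cusp. At these sites, (4) gives $\operatorname{Re}T(\xi+iy)\ge T(\xi)-Cy^2$. By (13), the Hermitian part of $\hat H_{I\setminus\{j\}}-E$ is then at least $\mu^2/2$. So the last term of $\Phi$ is holomorphic in this disc and bounded by $\ell^2$.

Substitute $x=\pm re^{1-w}$. By (T2), $\Phi$ becomes a holomorphic function on $\operatorname{Re}w>0$, bounded by $C\ell^2$. Only the cusp term changes when $x$ winds once around $0$. The values at $w=1$ and $w=1+2\pi i$ thus differ in modulus by

$$\epsilon r^\alpha h_1(r)\,|1-e^{-2\pi i\alpha}|\ge2\ell^{-2}.$$

One of these two values has modulus at least $\ell^{-2}$. Apply Lemma 2 of Appendix A to $\ln|\Phi|-\ln(C\ell^2)$. For every $p$, the set of $x\in(-r,r)$ with $|\Phi(x)|<e^{-\ell^\eta}$ has measure at most $C_p(\ell^{-\eta}\ln\ell)^p$.

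There are at most $8n^3$ pairs $(I,j)$. Outside a set of $\theta$ of measure $n^{-60}$, all their Schur complements therefore have modulus at least $e^{-\ell^\eta}$.

The Schur formula reads $G_I=G_{I\setminus\{j\}}+\Phi^{-1}yy^{\mathsf T}$, with $y=\delta_j+G_{I\setminus\{j\}}e$. With the Combes–Thomas bound, it gives

$$|G_I(i,i')|\le e^{2\ell^\eta}e^{-\mu|i-i'|/2}\qquad\text{for every interval }I\subset[0,2n). \tag{14}$$

*The criterion holds.* Let $D_I=\det(\hat H_I-E)$. Up to sign, the entries of $S_k$ are the $D_I$ with $I$ equal to $[0,k)$ minus zero, one or both endpoints. Since $|D_{[0,n)}|^{-1}=|G_{[0,n)}(0,n-1)|$, Eq. (14) gives $g_n\ge\mu n/3$.

Deleting a site $j$ from $I$ multiplies $D_I$ by $G_I(j,j)$. An entry of $S_{n-1}(\theta)$ times an entry of $S_n(\theta+n\beta)$ is, up to sign, the determinant on $[0,2n)$ with at most five sites deleted. Using also $g_n\le g_{n-1}+C$, we get

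$$g_n(\theta)+g_n(\theta+n\beta)-g_{2n}(\theta)\le10\ell^\eta+C .$$

Since $\mu n\ge c\ell^{2\eta}$, condition (10) holds with $\gamma=\mu/3$. Hence $L>0$ on $[-2,E_*]$.

## V. Localized states

Let $\epsilon\le1$ and fix $0<\delta<\alpha/2$. Let $\Lambda$ be a large integer, and put $N_j=\Lambda^j$. For $\rho\in(0,\frac12)$, define

$$D_j=\min_{|k|\le N_j}\|2\rho-k\beta\|,\qquad \tau_j=1+\frac1{N_jD_j+\Lambda^{-1}},\qquad K_j=\prod_{i<j}(C_0\tau_i). \tag{15}$$

The number $K_j$ will bound the squared norm of the change of basis at scale $N_j$. Let $\Omega$ be the set of $\rho$ such that

$$\epsilon K_j\le\kappa\Lambda^{-3}N_j^{\alpha-\delta}\qquad\text{for all }j\ge0. \tag{16}$$

**Proposition 2.** *There is a $C_0$, depending only on $T$ and $\beta$, such that the following holds for all large $\Lambda$ and all small $\kappa\le\kappa(\Lambda,\delta)$. For almost every $\rho\in\Omega$, each $E$ in the spectrum with $\rho(E)=\rho$ is an eigenvalue of $H_\rho$ and of $H_{-\rho}$.*

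The proof is in Appendix C. Here we deduce the upper bound in (8).

*The measure of $\Omega$.* Divide the range of $2\rho$ into nested cells, of length $1/N_i$ at level $i$. On a cell of level $i+1$, $\tau_i$ varies by at most a factor $2$.

By (3), at most $C$ of the points $k\beta$ with $|k|\le N_i$ lie within $1/N_i$ of a given cell of level $i$. The mean of $\tau_i$ over that cell is thus at most $C\ln\Lambda$.

Replace each $\tau_i$ by its supremum on the cells of level $i+1$, and average over one level at a time. For large $\Lambda$ this gives the first of the bounds

$$\int K_j\,d(2\rho)\le(C\ln\Lambda)^j\le N_j^{\delta},\qquad K_j\le\big(C_0(1+\Lambda)\big)^j\le N_j^{1+\delta}.$$

The second follows from $\tau_i\le1+\Lambda$.

Define $N_*$ by $\epsilon N_*^{1-\alpha+2\delta}=\kappa\Lambda^{-3}$. The second bound shows that (16) holds automatically when $N_j\le N_*$. For larger $N_j$, the first bound and Markov's inequality give

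$$1-2|\Omega|\le\sum_{N_j>N_*}\frac{\epsilon\Lambda^3}{\kappa}N_j^{2\delta-\alpha}\le\frac2{N_*}\le C_\delta\,\Delta^{-1/(1-\alpha+2\delta)} . \tag{17}$$

*Counting the eigenvectors.* For $\|\phi\|\in\Omega$, let $E(\phi)=\min\{E:\mathcal N(E)=2\|\phi\|\}$. This energy is in the spectrum. Let $Q_\phi$ be the spectral projection of $H_\phi$ on $\{E(\phi)\}$, and put $Q_\phi=0$ for all other $\phi$. Proposition 2 gives $\int\operatorname{tr}Q_\phi\,d\phi\ge2|\Omega|$.

The operators $H_{\phi+j\beta}$ are translates of $H_\phi$. For almost every $\phi$, the numbers $\|\phi+j\beta\|$ are distinct, and hence so are the energies $E(\phi+j\beta)$. Therefore

$$1-\langle\delta_0,P_c(\phi)\delta_0\rangle\ge\sum_j\langle\delta_{-j},Q_{\phi+j\beta}\,\delta_{-j}\rangle .$$

Integrating over $\phi$ gives $f\le1-2|\Omega|$. Since $\delta$ is arbitrary, (17) completes the proof of the Theorem.

## VI. Effective Hamiltonian

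Reference [3] compares the Lévy quasicrystal with an effective model whose hopping is $|n|^{-a}$ apart from the nearest-neighbor term. For $1<a<2$, the expansion of the polylogarithm at $1$ gives

$$\sum_{n\ge1}n^{-a}(1-\cos2\pi nx)=c_ax^{a-1}+(\text{analytic at }0),\qquad c_a>0 .$$

The polylogarithm also supplies the continuation required in (T2). Changing finitely many amplitudes to other positive values only adds a trigonometric polynomial.

After normalization, the effective model and the pure power-law model of Ref. [8] both satisfy (T1) and (T2) with $\alpha=a-1$. The Theorem holds for them, with

$$f(\Delta)=\Delta^{-1/(2-a)+o(1)} .$$

The effective model thus reproduces the exponent of the Lévy quasicrystal precisely when $a=1+\alpha$. A value of $a$ fitted at finite range will in general give a different exponent.

## VII. Conclusions

For $0<\alpha<1$, the infinite Lévy quasicrystal is completely delocalized at weak potential and is never completely localized. At strong potential, both the delocalized fraction and the fraction below the first mobility edge decay with exponent $1/(1-\alpha)$. This fixes the exponential growth rate of the $p_s$ thresholds.

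We have not proved that $f$ takes exactly the values $\beta^s$, that the mobility edge is unique, or that the continuous spectrum is absolutely continuous. None of these is assumed in (8) or (9).

## Appendix A: Two subharmonic estimates

In Lemma 1 and Appendix B, $C$ and $O(\cdot)$ may contain one factor $\Gamma$.

**Lemma 1.** *Let $m$ be large, $M\ge m^6$, $\theta$ real and $|z|\le m^{-4}$. Let $\tilde S_0,\dots,\tilde S_{M-1}\in SL_2(\mathbb C)$ satisfy $\ln\|\tilde S_j\|\le C$. Suppose that $\tilde S_j=S(\theta+j\beta+z)$ whenever $\|\theta+j\beta\|\ge m^{-2}$. Then*

$$\ln\|\tilde S_{M-1}\cdots\tilde S_0\|\le M(L_m+C/m).$$

*Proof.* Cut the product into blocks of length $m$, and average over the $m$ possible offsets. The left side is at most
$$Cm+\sum_{j\le M-m}\tfrac1m\ln\|\tilde S_{j+m-1}\cdots\tilde S_j\|.$$
By (3), the blocks containing a site within $m^{-2}$ of the cusp contribute at most $CM/m$.

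Consider any other block, starting at $\theta_j=\theta+j\beta$. The function $u=g_m/m$ is subharmonic in the disc of radius $m^{-2}/2$ about $\theta_j$, and $0\le u\le C$ there. Let $P_y$ be the Poisson kernel of the half-plane. The maximum principle in each half-disc gives

$$u(x+iy)\le(P_{|y|}*u)(x)+Cm^{-2}\qquad\text{for }|x+iy-\theta_j|\le2m^{-4},$$

because the semicircle has harmonic measure $O(m^{-2})$ at these points.

Average over the disc of radius $m^{-4}$ about $\theta_j+z$. This gives $u(\theta_j+z)\le(k*u)(\theta_j)+Cm^{-2}$. Here $k$ is a probability density that is independent of $j$ and has variation $O(m^4)$.

The periodic function $k*u$ is nonnegative, with mean $L_m$ and variation at most $Cm^4$. For bounded-type $\beta$, the Denjoy–Koksma inequality bounds its sum over $M$ consecutive orbit points by $ML_m+Cm^4\ln M$. ∎

**Lemma 2.** *Let $u\le0$ be subharmonic on $\operatorname{Re}w>0$, and let $w_0$ lie in a fixed compact subset of this half-plane. For every $p\ge1$,*

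$$\Big(\int_1^\infty|u(w)|^pe^{-w}dw\Big)^{1/p}\le C_p|u(w_0)| .$$

*Proof.* By the Riesz decomposition, $-u=h+\int\mathcal G(\cdot,\zeta)\,d\nu(\zeta)$. Here $h\ge0$ is harmonic, $\nu\ge0$, and

$$\mathcal G(w,\zeta)=\tfrac12\ln\Big(1+\frac{4\operatorname{Re}w\operatorname{Re}\zeta}{|w-\zeta|^2}\Big).$$

Harnack's inequality gives $h(w)\le Cw\,h(w_0)$ for real $w\ge1$. Put $\omega=\operatorname{Re}\zeta/(1+|\zeta|^2)$, so that $\mathcal G(w_0,\zeta)\ge c\omega$.

If $|w-\zeta|\ge w/2$, then $\mathcal G(w,\zeta)\le Cw\omega$. Otherwise $\omega\ge c/w$ and $\mathcal G(w,\zeta)\le\ln(3w/|w-\zeta|)$. In both cases,

$$\mathcal G(w,\zeta)\le Cw\Big(1+\ln^+\frac w{|w-\zeta|}\Big)\mathcal G(w_0,\zeta).$$

The prefactor is bounded in $L^p(e^{-w}dw)$, uniformly in $\zeta$. Minkowski's inequality finishes the proof. ∎

## Appendix B: Proof of Proposition 1

We use the avalanche principle [13, Prop. 2.2]. Suppose that $A_1,\dots,A_k\in SL_2(\mathbb R)$ have norms at least $\nu>k$, and that
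$$\ln\|A_i\|+\ln\|A_{i+1}\|-\ln\|A_{i+1}A_i\|<\tfrac12\ln\nu\quad\text{for all }i.$$
Then

$$\ln\|A_k\cdots A_1\|=\sum_{i=1}^{k-1}\ln\|A_{i+1}A_i\|-\sum_{i=2}^{k-1}\ln\|A_i\|+O(k/\nu).$$

We show that (10) for $(n,\gamma)$ implies (10) for $N=n^{27}$ and $\gamma'=\gamma(1-2/\ln n)$. Along the iteration, the product of the factors $1-2/\ln n$ converges to a positive number. Since $g_n\ge0$, this gives $L>0$.

*Additivity.* Let $\mathcal B$ be the set of $\theta$ for which (10) fails at some $\theta+j\beta$ with $0\le j\le4N$. Then $|\mathcal B|\le5n^{-33}$. Put $h=g_{2n}-g_n$.

For $\theta\notin\mathcal B$, apply the avalanche principle to blocks of length $n$, with $\nu=e^{\gamma n}\ge n^{\ln n}$. Averaging over the $n$ offsets gives

$$g_k(\theta+a\beta)=\frac1n\sum_{j=a}^{a+k-1}h(\theta+j\beta)+O(n)\qquad(a\ge0,\ a+k\le3N). \tag{B1}$$

Let $\lambda=\frac1n\int h$. By (10), $\lambda\ge\gamma(1-1/\ln n)-Cn^{-60}$.

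Put $m=n^4$ and $M=n^{24}$. Integrating (B1) shows that $L_m$ and $L_M$ both equal $\lambda+O(n^{-3})$. Choose $U=\lambda+Cn^{-3}$ with $U\ge L_m+C/m$. Lemma 1 then bounds $g_k$ by $kU$ for all $k\ge M$, including the complex continuations it allows.

*A good point in every short arc.* Let $N'\in\{N,2N\}$, and put $v=U-g_M/M$. Then $v\ge0$ and $\int v\le Cn^{-3}$. For $\theta\notin\mathcal B$, Eq. (B1) gives

$$g_{N'}(\theta)\ge N'U-\sum_{j<N'}v(\theta+j\beta)-CNn^{-3}.$$

Let $J$ be an arc of length comparable to $1/N$. The arcs $J+j\beta$ with $j<N'$ have bounded overlap. So the mean of the sum over $J$ is at most $CNn^{-3}$. Since $|\mathcal B|<|J|/2$, some $\theta\in J$ satisfies

$$g_{N'}(\theta)\ge N'U-CNn^{-3}. \tag{B2}$$

*Large deviations.* The singular points $-j\beta$ of $S_{N'}$ are $b/(2N)$-separated. We can thus cover the circle by $O(N)$ intervals $[\theta_c-r/e,\theta_c+r/e]$, with $r$ comparable to $1/N$, such that the disc $|\theta-\theta_c|<r$ contains no singular point except possibly its center.

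Substitute $\theta=\theta_c\pm re^{-w}$. By (T2), each factor of $S_{N'}$ is bounded and holomorphic on $\operatorname{Re}w>0$. By Lemma 1, the subharmonic function $g_{N'}-N'U$ is nonpositive there. By (B2), it is at least $-CNn^{-3}$ at some $w_0\in[1,2]$.

Lemma 2 and Chebyshev's inequality now give, for every $p$,

$$\big|\{\theta:g_{N'}(\theta)<N'U-Nn^{-2}\}\big|\le C_p(\Gamma/n)^p\le C_pn^{-p/2},$$

with $C_p$ independent of $\Gamma$. For a large fixed $p$, this is below $N^{-60}/2$.

Outside the two exceptional sets we have

$$g_N\ge N(\lambda-n^{-2})\ge\gamma'N,\qquad g_N(\theta)+g_N(\theta+N\beta)-g_{2N}(\theta)\le Nn^{-2}\le\gamma'N/\ln N.$$

Also $\gamma'\ge(\ln N)^2/N$, so the step can be repeated. ∎

## Appendix C: Proof of Proposition 2

Here $C$ is independent of $\Lambda$, while $C_\Lambda$ may depend on $\Lambda$ and $\delta$. We choose $\Lambda$ first and then $\kappa$. Put $\kappa_j=\kappa N_j^{-\delta}$, and let $R_x$ be the rotation by $2\pi x$.

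### 1. Norms and smoothing

For $F$ holomorphic on the strip $|\operatorname{Im}\theta|<1/N$, let $\|F\|_N$ be the supremum norm. If $F$ is also periodic, put

$$|F|_N=N\sup_{|y|<1/N}\int_0^1\|F(\theta+iy)\|\,d\theta .$$

Then $|FG|_N\le|F|_N\|G\|_N$ and $|F|_{\Lambda N}\le\Lambda|F|_N$. Cauchy's estimates give $\|F\|_{2N}+\operatorname{Var}F\le C|F|_N$, where the variation is taken on the real circle.

Let $\Pi_M$ multiply the $k$th Fourier coefficient by $w(k/M)$. The cutoff $w$ is even, smooth, supported in $(-1,1)$, and equal to $1$ near $0$. The kernel of $\Pi_M$ has vanishing moments, so $\|F-\Pi_MF\|_{L^1}\le CM^{-8}\|F^{(8)}\|_{L^1}$. Hence

$$|F-\Pi_MF|_{\Lambda N}\le C\Lambda^{-3}|F|_N\qquad\text{for }M=\sqrt\Lambda\,N. \tag{C1}$$

Let $T_j=\Pi_{N_j}T$. Property (T2) gives $\|T'(\cdot+x)-T'\|_{L^1}\le C|x|^\alpha$. With Bernstein's inequalities for trigonometric polynomials, this implies

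$$\begin{gathered}N_j\|T-T_j\|_{L^1}+\operatorname{Var}(T-T_j)\le CN_j^{-\alpha},\\ |T_{j+1}-T_j|_{N_{j+1}}+\|T_{j+1}-T_j\|_{N_{j+1}}\le C\Lambda N_j^{-\alpha}.\end{gathered} \tag{C2}$$

Let $S^{(j)}$ be $S$ with $T_j$ in place of $T$. Adding a function $v$ to $T$ multiplies $S$ on the right by $\exp(-\epsilon v\,e_{21})$, where $e_{21}$ is the lower-left matrix unit.

### 2. Inductive statement

Fix $E$ in the spectrum with $\rho=\rho(E)\in\Omega$. We construct real-analytic $B_j:\mathbb R\to SL_2(\mathbb R)$, constant matrices $A_j\in SL_2(\mathbb R)$, and real, traceless, periodic $F_j$ such that

$$\begin{gathered}B_j(\theta+\beta)^{-1}S^{(j)}(\theta)B_j(\theta)=A_je^{F_j(\theta)},\\ \|B_j\|_{N_j}^2\le K_j,\qquad |F_j|_{N_j}\le\kappa_j,\qquad \operatorname{dist}(A_j,SO(2))\le3/N_j.\end{gathered} \tag{C3}$$

Moreover, $B_j(\theta)R_{-k_j\theta/2}$ is periodic and null-homotopic for some integer $|k_j|\le N_j$.

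For $j=0$ we have $T_0=1$, and we take $B_0=I$ and $F_0=0$. Assume now that (C3) holds, and write $N=N_j$, $N'=N_{j+1}$.

### 3. Normalizing the constant

Let $Q$ be the traceless part of $A_j$. Put $\sigma=|\det Q|^{1/2}$ and $\sigma_*=\max(\sigma,1/N')$. In a rotated basis,

$$Q=\begin{pmatrix}0&-q_1\\q_2&0\end{pmatrix},\qquad|q_1|\ge|q_2|,\quad|q_1-q_2|\le6/N .$$

In this basis let $P=\operatorname{diag}(p,1/p)$, with $p^2=\max(1,|q_1|/\sigma_*)$. Then

$$\|P\|^2\le1+6/(N\sigma_*)\le7\Lambda . \tag{C4}$$

The matrix $A=P^{-1}A_jP$ has one of three forms:

- **(E)** $A=R_\varrho$, with $|\sin2\pi\varrho|=\sigma\ge1/N'$.
- **(P)** $A$ is within $2/N'$ of $\pm I$.
- **(H)** $A$ is symmetric and hyperbolic, with $1/N'\le\sigma\le3/N$.

Put $F=P^{-1}F_jP$, so that $|F|_N\le C\Lambda\kappa_j$. The matrix $B_jP$ conjugates the full cocycle $S$ to $Ae^Fe^X$, where $X$ comes from $T-T_j$. By (16) and (C2), $\|F\|+\|X\|$ is bounded pointwise by a function $\omega$ with
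$$N\textstyle\int\omega+\operatorname{Var}\omega\le C\Lambda\kappa_j.$$

By (3), the sum of $\omega$ over any $N'$ consecutive orbit points is at most $C_\Lambda\kappa_j$. In case (H), every product of $N'$ consecutive factors is then within $C_\Lambda\kappa_j$ of $A^{N'}$. This symmetric matrix expands by at least a fixed factor greater than $1$. For small $\kappa$, the products preserve and expand a fixed cone. Then $S$ is uniformly hyperbolic, which is impossible for $E$ in the spectrum. So (H) does not occur.

The conjugated cocycle has rotation number $\rho-k_j\beta/2$. The perturbation changes each angular step by at most $C\omega$. Averaging along an orbit gives

$$\|2\rho-k_j\beta-2\varrho\|\le C\Lambda\kappa_j/N\ \text{ in (E)},\qquad\|2\rho-k_j\beta\|\le C/N'\ \text{ in (P)}. \tag{C5}$$

In both cases $D_j\le\|2\rho-k_j\beta\|\le C\sigma_*$. Hence (C4) gives $\|P\|^2\le C\tau_j$.

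### 4. Removing the perturbation

Let $M=\sqrt\Lambda\,N$. In case (E), call an integer $k$ with $|k|<M$ *resonant* if $\|2\varrho-k\beta\|<\kappa_j^{1/4}/M$. By (3), there is at most one such integer, and we call it $k_*$. If there is none, or in case (P), put $k_*=0$.

Let $\mathcal R(\theta)=R_{k_*\theta/2}$, and let $\Xi$ be the mean of $\mathcal R^{-1}(\Pi_MF)\mathcal R$. Then $\|\Xi\|\le C\Lambda\kappa_j/N$. We solve

$$A^{-1}Y(\theta+\beta)A-Y(\theta)=G(\theta):=\Pi_MF-\mathcal R\,\Xi\,\mathcal R^{-1}$$

mode by mode.

In case (E), diagonalize the action of $A$ by conjugation. The divisors are comparable to $\|k\beta\|$ and $\|k\beta\pm2\varrho\|$. The subtraction in $G$ removes the mode $0$ of the first kind and the modes $\mp k_*$ of the second kind. Every remaining divisor is at least $c\kappa_j^{1/4}/M$.

In case (P), $G$ has mean zero. For $0<|k|<M$ we have $\|k\beta\|\ge b\sqrt\Lambda/N'$, which dominates the distance from $A$ to $\pm I$. So the $k$th equation has an inverse of norm at most $C/\|k\beta\|$.

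Every Fourier coefficient of $G$ is at most $C\Lambda\kappa_j/N$, and the points $k\beta$ are $b/(2M)$-separated. Therefore

$$\|Y\|_{N'}\le\frac{C\Lambda\kappa_j}{N}\,M\big(\kappa_j^{-1/4}+\ln M\big)\le C_\Lambda\kappa_j^{3/4}.$$

Conjugating $Ae^F$ by $e^Y$ gives $Ae^{-Y-G}e^Fe^Y=Ae^{F-G+Z}$. As a function of $(Y,F,G)$, the remainder $Z$ has no linear term and vanishes when $F=G=0$. So, pointwise,

$$\|Z\|\le C(\|Y\|+\|F\|+\|G\|)(\|F\|+\|G\|).$$

On the strip of half-width $1/N'$, both norms of $F$ and of $G$ are at most $C_\Lambda\kappa_j$. Hence both norms of $Z$ are at most $C_\Lambda\kappa_j^{7/4}$.

Next conjugate by $\mathcal R$, which is bounded by $C$ on this strip. The result is $R_{-k_*\beta/2}\,A\,e^{\Xi+Z'}$. By (C1),

$$|Z'|_{N'}\le C\Lambda^{-2}\kappa_j+C_\Lambda\kappa_j^{7/4},\qquad\|Z'\|_{N'}\le C_\Lambda\kappa_j .$$

Define

$$B_{j+1}=B_jPe^Y\mathcal R,\qquad A_{j+1}=R_{-k_*\beta/2}Ae^{\Xi},\qquad k_{j+1}=k_j+k_* .$$

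Then $\|B_{j+1}\|^2_{N'}\le C_0\tau_jK_j=K_{j+1}$, which fixes $C_0$. Also $|k_{j+1}|\le N+M\le N'$, and $A_{j+1}$ is within $3/N'$ of $SO(2)$.

Finally, replacing $T_j$ by $T_{j+1}$ adds a right factor $e^{X'}$. By (16) and (C2), both norms of $X'$ are at most $C\Lambda^{-1}\kappa_{j+1}$. Define $F_{j+1}$ by
$$e^{F_{j+1}}=e^{-\Xi}e^{\Xi+Z'}e^{X'}.$$
Pointwise, $\|F_{j+1}\|\le C(\|Z'\|+\|X'\|)$. Thus

$$|F_{j+1}|_{N'}\le C\Lambda^{-1}\kappa_{j+1}+C_\Lambda\kappa_j^{7/4}\le\kappa_{j+1},$$

and (C3) holds at step $j+1$.

### 5. Convergence

Almost every $\rho$ satisfies $\|2\rho-k\beta\|\ge c_\rho(1+|k|)^{-1-\delta/8}$ for all $k$. If $k_*\ne0$ at step $j$, then (C5) gives
$$\|2\rho-k_{j+1}\beta\|\le C_\Lambda N_j^{-1-\delta/4}.$$
For such $\rho$, this happens only finitely often. So $k_j$ is eventually equal to a constant $k$.

From then on, $\sigma_*\ge c\|2\rho-k\beta\|>0$. By (C4), the norms $\|P-I\|$ are summable over $j$, and so are the norms of $Y$. Hence $B_j$ converges uniformly on $\mathbb R$ to a continuous $B$. By (C3), $B$ conjugates $S$ to a constant rotation. Comparing rotation numbers gives

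$$S(\theta)B(\theta)=B(\theta+\beta)R_{\rho-k\beta/2}.$$

Let $v=(1,-i)^{\mathsf T}$, so that $R_xv=e^{2\pi ix}v$. Then $W(\theta)=e^{-\pi ik\theta}B(\theta)v$ is periodic, nonzero, and solves (6) with $\phi=\rho$. Its complex conjugate solves (6) with $\phi=-\rho$. ∎

## References

1. N. Laskin, Phys. Lett. A **268**, 298 (2000).
2. B. A. Stickler, Phys. Rev. E **88**, 012120 (2013).
3. P. Chatterjee and R. Modak, *One-dimensional Lévy quasicrystal*, arXiv:2210.10772.
4. J. Biddle and S. Das Sarma, Phys. Rev. Lett. **104**, 070601 (2010); J. Biddle, D. J. Priour, B. Wang and S. Das Sarma, Phys. Rev. B **83**, 075105 (2011).
5. S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).
6. C. Monthus, arXiv:1706.04099.
7. S. Gopalakrishnan, arXiv:1706.05382.
8. X. Deng, S. Ray, S. Sinha, G. V. Shlyapnikov and L. Santos, Phys. Rev. Lett. **123**, 025301 (2019).
9. N. Roy and A. Sharma, arXiv:2008.10561.
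10. Y. Shi and L. Wen, arXiv:2408.01913.
11. A. Cai, H. Lv, Y. Shan and X. Wang, arXiv:2609.26012.
12. F. Delyon, J. Phys. A **20**, L21 (1987).
13. M. Goldstein and W. Schlag, Ann. of Math. **154**, 155 (2001).
14. J. Bourgain, M. Goldstein and W. Schlag, Commun. Math. Phys. **220**, 583 (2001).
15. L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992).
16. A. Cai, C. Chavaudret, J. You and Q. Zhou, arXiv:1706.08649.
17. S. Jitomirskaya and I. Kachkovskiy, Math. Res. Lett. **23**, 431 (2016).
18. A. Avila, J. You and Q. Zhou, Duke Math. J. **166**, 2697 (2017).
19. A. Y. Gordon, S. Jitomirskaya, Y. Last and B. Simon, Acta Math. **178**, 169 (1997).
20. R. Johnson, J. Differential Equations **61**, 54 (1986); D. Damanik, Ergodic Theory Dynam. Systems **37**, 1681 (2017).
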